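\documentclass[11pt,tbtags]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\og}{\overline g}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\Lip}{\operatorname{Lip}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Time-dependent speed measures]{Feynman--Kac theorems for time-dependent speed measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Feynman--Kac theorem for generalized diffusions to speed measures $\rho(x,t)\,m(dx)$, assuming only that $\rho$ and $1/\rho$ are locally integrable. The expected values of the processes are exactly the values of those solutions of the backward equation that obey a maximum principle. We give a necessary and sufficient condition for uniqueness, and show that it may fail.
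\end{abstract}

\maketitle

\section{Introduction}

A generalized diffusion is a Brownian motion run on a clock built from its local times and a speed measure $m$. Since $m$ may have atoms, singular parts and gaps, the class contains birth-and-death chains and sticky processes as well as ordinary diffusions. Ekstr\"om, Janson and Tysk \cite[Theorem 3.2]{EJT} treat every locally finite $m$ whose support is unbounded in both directions. They show that the Cauchy problem for $2mU_t=U_{xx}$ has exactly one continuous solution in a growth class $o(\Psi)$, and that this solution is an expected value for the process.

We remove the assumption of time homogeneity. The speed measure at time $t$ is $m_t(dx)=\rho(x,t)\,m(dx)$, and the backward equation becomes
\[2m_t(dx)\,U_t+U_{xx}=0.\]
The measure $m$ is as general as in \cite{EJT}. Of $\rho$ we ask only that $\rho$ and $1/\rho$ be locally integrable.

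In this generality the literal analogue of the theorem of \cite{EJT} is false: the process need not be unique, and a bounded continuous solution need not be an expected value at all. Our main result identifies what is true. Call a solution admissible if $U(x,t)-cx$ obeys the maximum and minimum principles for every constant $c$. Then the values of the admissible solutions are exactly the expected values of the processes, and the largest and smallest expected values are themselves admissible solutions. Uniqueness holds if and only if averaging $\rho$ in time and averaging $1/\rho$ in time lead to the same limit. This is the case when $\rho$ satisfies Muckenhoupt's condition in the time variable, locally uniformly in $x$. The choice $\rho=1$ gives back the theorem of \cite{EJT}.

For time-homogeneous diffusions, uniqueness for the Cauchy problem is studied in \cite{BX,CL} and regularity in \cite{Ruf}. If $m$ is Lebesgue measure, our processes solve $dX=\rho(X,t)^{-1/2}dW$. For that equation, weak existence under our hypothesis is due to Senf \cite{Se}; see also \cite{RS}. Uniqueness in law is classical when $\rho$ is independent of $t$ \cite{ES} or bounded above and below \cite[Exercise 7.3.3]{SV}, and our Muckenhoupt condition covers both cases. Other sufficient conditions appear in \cite{En,DGPR}. Lowther \cite{Lo} characterizes the martingale functions of a given continuous strong Markov martingale through its marginals, whereas we start from the coefficient. Closest in spirit is Jensen's theorem \cite{Je} that viscosity solutions of uniformly elliptic equations with measurable coefficients are limits of solutions of regularized equations. Here there is no ellipticity, and admissibility does not involve the coefficient.

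Section~\ref{S:con} constructs the processes, and Section~\ref{S:main} states the results. The main one, Theorem~\ref{main}, is proved in Sections~\ref{S:rep} and~\ref{S:ex}. Section~\ref{S:un} deals with uniqueness, and Section~\ref{S:example} gives an example where it fails.

\section{Construction of time-inhomogeneous generalized diffusions}\label{S:con}

Throughout, $m$ is a locally finite nonnegative Borel measure on $\R$ whose support $S$ is unbounded above and below, and $M=m(dx)\,dt$. We fix $T>0$ and a Borel function $\rho:\R^2\to(0,\infty)$, equal to $1$ for $t\notin[0,T]$, such that
\begin{equation}\label{int}
\rho+1/\rho\in L^1_\loc(M).
\end{equation}
Put $m_t=\rho(\cdot,t)m$. For a continuous function $f$ we write $Gf=\eta$ if $f''=2\eta m$ with $\eta\in L^1_\loc(m)$.

Let $B$ be a Brownian motion with local times $L^y$, and set $\Gamma_\theta=\int L^y_\theta\,m(dy)$. The exit time of $B$ from a bounded open interval $I$ is denoted by $H_I$, or just $H$.

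\begin{definition}
A \emph{clock} from $(x,s)\in\R\times[0,T]$ is a pair $(B,Z)$ on some filtered probability space, where $B$ is a Brownian motion from $x$ and $Z$ is a continuous adapted process with
\begin{equation}\label{clock}
Z_\theta=s+\int_0^\theta\rho(B,Z)\,d\Gamma .
\end{equation}
With $A_t=\inf\{\theta\ge0:Z_\theta>t\}$, the process $X_t=B_{A_t}$, $s\le t\le T$, is a \emph{generalized diffusion} with speed measures $m_t$. We write $\cX(x,s)$ for the class of all such processes.
\end{definition}

We show below that clocks exist and that $A_T<\infty$. First we record some elementary facts.
\begin{enumerate}
\item[(i)] If $\rho=1$, then $Z=s+\Gamma$ and $X$ is the process of \cite{EJT}. If $m$ is Lebesgue measure, then $\cX(x,s)$ consists of the weak solutions of $dX=\rho(X,t)^{-1/2}dW$, by the Dambis--Dubins--Schwarz theorem.
\item[(ii)] The processes $\Gamma$ and $Z$ are constant while $B\notin S$. They a.s.\ increase immediately after any stopping time at which $B\in S$, because the local time then becomes positive near that point. Hence $A_s$ is the hitting time of $S$, we have $X_t\in S$, and $A_{t-}=A_t$ a.s.\ for each fixed $t>s$.
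\item[(iii)] By the It\^o--Tanaka formula, $f(B)-\int Gf(B)\,d\Gamma$ is a local martingale.
\end{enumerate}

The next lemma is a version of Krylov's estimate \cite[Chapter 2]{Kr} for an arbitrary $m$.

\begin{lemma}\label{krylov}
For a clock from $(x,s)$ and a stopping time $\tau\le H_I$ there is a function $q\ge0$ such that
\[\E\int_0^\tau f(B,Z)\,d\Gamma=\int fq\,dM\quad(f\ge0),\qquad \int\rho q^2\,dM\le\E|B_\tau-x|\le|I|.\]
\end{lemma}

\begin{proof}
Let $\pi_t$ be the law of $B_{\tau\wedge A_t}$ for $t\in\R$. Let $\varphi$ be a smooth probability density with compact support, and put $\tilde\pi_t=\int\varphi(t-t')\pi_{t'}\,dt'$. By Tanaka's formula,
\[k(y,t):=\E\int_0^\tau\varphi(t-Z)\,dL^y=\frac{\partial}{\partial t}\int|y-z|\,\tilde\pi_t(dz).\]
Put $D(\pi)=\iint|y-z|\,\pi(dy)\pi(dz)$. Then $\frac d{dt}D(\tilde\pi_t)=2\int k\,d\tilde\pi_t$ and $0\le D(\tilde\pi_t)\le2\E|B_\tau-x|$. Thus $\iint k\,d\tilde\pi_t\,dt\le\E|B_\tau-x|$.

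Write $\langle F\rangle=\int\E\int_0^\tau F\,\varphi(t-Z)\,d\Gamma\,dt$. For $f\ge0$ we have
\[\langle f(B,t)\rangle=\int fk\,dM,\qquad\langle\rho(B,Z)f(B,t)\rangle\le\iint f\,d\tilde\pi_t\,dt,\]
the latter by the substitution $t'=Z_\theta$. The Cauchy--Schwarz inequality gives
\[\bigl\langle\sqrt{\rho(B,Z)}\,f(B,t)\bigr\rangle^2\le\langle\rho(B,Z)k(B,t)\rangle\,\langle (f^2/k)(B,t)\rangle\le\E|B_\tau-x|\int f^2\,dM .\]
Take $f\in C_c(\R^2)$, let $\varphi$ shrink to a point mass and use Fatou's lemma. It follows that the measure $f\mapsto\E\int_0^\tau(\sqrt\rho f)(B,Z)\,d\Gamma$ has a density in $L^2(M)$ with squared norm at most $\E|B_\tau-x|$. We denote this density by $\sqrt\rho\,q$.
\end{proof}

Fix a measure $\underline m$, possibly zero, with $\underline m\le m_t$ for a.e.\ $t\in[0,T]$. Let $\Psi_0$ be the convex function with $\Psi_0(0)=\Psi_0'(0)=0$ and $\Psi_0''=2|x|\,\underline m$, and put
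\[\Psi(x)=1+|x|+\Psi_0(x).\]

\begin{lemma}\label{moment}
For every clock from $(x,s)$ we have $A_T<\infty$ a.s., and $\E\Psi(B_\tau)\le C\Psi(x)$ for all stopping times $\tau\le A_T$. The constant does not depend on $x$, $s$ or the clock.
\end{lemma}

\begin{proof}
Fix a bounded interval $J$ with $m(J)>0$. Let $\phi(x)=\int_J|x-y|\,m(dy)$ and $\Gamma^J=\int_JL^y\,m(dy)$. For $\tau\le A_T\wedge H_I$, Lemma~\ref{krylov} and \eqref{int} give
\[\E\phi(B_\tau)-\phi(x)=\E\Gamma^J_\tau\le C(\E|B_\tau-x|)^{1/2}.\]
Since $\phi(x)-m(J)|x|$ is bounded, we get $\E|B_\tau|+\E\Gamma^J_\tau\le C(1+|x|)$, uniformly in $I$. As $\Gamma^J_\infty=\infty$, this shows that $A_T<\infty$. Moreover $d\underline m/dm\le\rho$ a.e.\ on $\R\times[0,T]$, so
\[\E\Psi_0(B_\tau)-\Psi_0(x)\le\E\int_0^\tau|B|\,dZ\le\int_s^T\E|B_{\tau\wedge A_t}|\,dt\le C(1+|x|).\]
Let $I\uparrow\R$ and apply Fatou's lemma.
\end{proof}

We shall approximate clocks by processes that move on a grid $t_k=t_0+kh$, $k\in\mathbb Z$. A \emph{step function} is a Borel function with $f(x,t)=f_k(x)$ for $t_k\le t<t_{k+1}$. A \emph{step density} is a positive step function $r$ that satisfies \eqref{int} and equals $1$ for $t\notin[-1,T+1]$. Step densities $r^j$ form an \emph{approximating sequence} if their meshes tend to $0$ and $(r^j)^{\pm1}\to\rho^{\pm1}$ in $L^1_\loc(M)$. The averages of $\rho$ over the grid intervals are an example, since their reciprocals are dominated by the averages of $1/\rho$.

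The \emph{step clock} from $(x,s)$ for $r$ is the pair $(B,Z)$ where $B_0=x$, the process $Z$ starts at the first grid point $\ge s$, and $Z$ jumps from $t_k$ to $t_{k+1}$ at rate $h^{-1}r_k(B)\,d\Gamma$. We write $\dot f_k=(f_{k+1}-f_k)/h$. If the $f_k$ are continuous and $f_k''\ge2\eta_km$ with $\eta_k\in L^1_\loc(m)$, then
\begin{equation}\label{dynkin}
f(B,Z)-\int(r\dot f+\eta)(B,Z)\,d\Gamma\quad\text{is a local submartingale.}
\end{equation}

\begin{lemma}\label{krylov2}
For a step clock and a step function $f\ge0$ on the same grid,
\begin{equation}\label{kry}
\E\int_0^{H_I}f(B,Z)\,d\Gamma\le\Bigl(|I|\int_{I\times\R}f^2/r\,dM\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Say $Z_0=t_0$. Let $\tau_{-1}=0$, and let $\tau_k$ be the minimum of $H_I$ and the time at which $Z$ leaves $t_k$. Let $\pi_k$ be the law of $B_{\tau_k}$, and put $hq_k(y)=\E(L^y_{\tau_k}-L^y_{\tau_{k-1}})$. The left side of \eqref{kry} equals $\int fq\,dM$. The jump rate gives $\pi_k\ge r_kq_km$, so
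\[D(\pi_k)-D(\pi_{k-1})=h\int q_k\,d(\pi_k+\pi_{k-1})\ge h\int r_kq_k^2\,dm .\]
Summing yields $\int rq^2\,dM\le|I|$, and \eqref{kry} follows.
\end{proof}

\begin{lemma}\label{tight}
Let $(B^j,Z^j)$ be either clocks from $(x,s)$, or the step clocks from $(x,s)$ for an approximating sequence. Then a subsequence converges in law, locally uniformly, to a clock from $(x,s)$. In particular, clocks exist.
\end{lemma}

\begin{proof}
We treat step clocks. For clocks, take $r^j=\rho$ below and use Lemma~\ref{krylov}.

Put $Y^j=\int r^j(B^j,Z^j)\,d\Gamma^j$ and fix $I$. For $K\ge1$, the part of $Y^j$ coming from $\{r^j\le K\}$ has increments at most $K$ times those of $\Gamma^j$. By \eqref{kry} and uniform integrability of $r^j$, the expectation of the remaining part at time $H_I$ tends to $0$ as $K\to\infty$, uniformly in $j$. So $(B^j,\Gamma^j,Y^j)$ is tight. The local martingale $Z^j-Z^j_0-Y^j$ has bracket $h_jY^j$ and therefore tends to $0$.

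Passing to a subsequence and using Skorokhod's representation, we may assume that $(B^j,\Gamma^j,Z^j)\to(B,\Gamma,Z)$ locally uniformly a.s., with $Z$ continuous. The joint law of $B$ and $\Gamma$ is unchanged. The future increments of $B$ remain independent of the past of $(B,Z)$. Also $H^j_I\to H_I$ a.s. By Fatou's lemma the limit satisfies \eqref{kry} with $r=\rho$ for $f\in C_c(\R^2)$, and hence for all Borel $f\ge0$.

Given $\ep>0$, choose $b$ with $b-1\in C_c(\R^2)$ and $|I|\int_{I\times\R}(\rho-b)^2/\rho\,dM<\ep^2$. Expanding the square shows that the same inequality holds for $r^j$ and the step function $b(\cdot,t_k)$ when $j$ is large. Since $\int b(B^j,Z^j)\,d\Gamma^j\to\int b(B,Z)\,d\Gamma$, two applications of \eqref{kry} give
\[\E\Bigl|Z_{\theta\wedge H}-s-\int_0^{\theta\wedge H}\rho(B,Z)\,d\Gamma\Bigr|\le2\ep .\]
This proves \eqref{clock}.
\end{proof}

When using this lemma we always realize the convergence almost surely. By (ii), the passage times of $Z^j$ over levels tending to $t\in(s,T]$ then converge to $A_t$.

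\section{A Feynman--Kac type theorem for time-dependent speed measures}\label{S:main}

As in \cite{EJT}, $\og$ denotes the continuous function that equals $g$ on $S$ and is affine on each gap of $S$.

\begin{definition}
A continuous function $U$ on $\R\times[0,T]$ is a \emph{solution} if $U(x,\cdot)$ is locally absolutely continuous on $[0,T)$ for $m$-a.e.\ $x$, both $U_t$ and $\rho U_t$ are locally $M$-integrable on $\R\times[0,T)$, and
\begin{equation}\label{pde}
2m_tU_t+U_{xx}=0
\end{equation}
in the sense of distributions on $\R\times(0,T)$.

A solution is \emph{admissible} if, for every $c\in\R$, the function $U(x,t)-cx$ attains its maximum and its minimum over each rectangle $[y,z]\times[t',t'']$ on the set $(\{y,z\}\times[t',t''])\cup([y,z]\times\{t''\})$.
\end{definition}

Equation \eqref{pde} says that $GU(\cdot,t)=-\rho U_t(\cdot,t)$ for a.e.\ $t$. The following is our main result.

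\begin{theorem}\label{main}
Assume \eqref{int}, and let $g$ be continuous with $g=o(\Psi)$ as $|x|\to\infty$. Let $\cU$ be the set of admissible solutions with $U(\cdot,T)=\og$ and $U=o(\Psi)$ uniformly in $t$. Then $\cU$ is nonempty, and for every $(x,s)\in\R\times[0,T]$,
\begin{equation}\label{FK}
\{U(x,s):U\in\cU\}=\{\E g(X_T):X\in\cX(x,s)\}.
\end{equation}
Moreover, $\cU$ has a largest and a smallest element, namely
\[\overline U(x,s)=\max_{X\in\cX(x,s)}\E g(X_T),\qquad\underline U(x,s)=\min_{X\in\cX(x,s)}\E g(X_T).\]
\end{theorem}

The theorem and its proof apply unchanged to any horizon $T'\le T$, with the same clocks.

To describe when uniqueness holds, let $0\le s<T'\le T$, $h=(T'-s)/n$ and $t_k=s+kh$. Define $r^-$ by averaging $\rho$ and $r^+$ by averaging $1/\rho$:
\[r_k^-(x)=\frac1h\int_{t_k}^{t_{k+1}}\rho(x,t)\,dt,\qquad\frac1{r_k^+(x)}=\frac1{h^2}\int\frac{(h-|t-t_k|)^+}{\rho(x,t)}\,dt .\]
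Given $a<b$ in $S$ and a convex function $f$ on $\R$, put $w_n=f$. For $k=n-1,\dots,0$ solve
\begin{equation}\label{scheme}
Gw_k+r_k^\pm\dot w_k=0\ \text{ on }(a,b),\qquad w_k=f\ \text{ at $a$ and $b$},
\end{equation}
and denote the resulting $w_0$ by $W_n^\pm f$. Let $\zeta$ be the exit time from $(a,b)$ of the generalized diffusion under consideration.

\begin{theorem}\label{unique}
For each $x$ and $s<T'$ there are a slowest process $X^-$ and a fastest process $X^+$ in $\cX(x,s)$. That is, for all $X\in\cX(x,s)$, all $a,b\in S$ with $a<x<b$, and all convex $f$,
\begin{equation}\label{order}
\E f(X^-_{T'\wedge\zeta})\le\E f(X_{T'\wedge\zeta})\le\E f(X^+_{T'\wedge\zeta}).
\end{equation}
They satisfy $\E f(X^\pm_{T'\wedge\zeta})=\lim_nW_n^\pm f(x)$. Furthermore, the following are equivalent.
\begin{enumerate}
\item[(a)] For every horizon $T'\le T$ and every continuous $g=o(\Psi)$, the set $\cU$ has exactly one element.
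\item[(b)] The generalized diffusion is unique in law for every starting point.
\item[(c)] For $f(x)=x^2$ and all $a,b,s,T'$, we have $W_n^+f-W_n^-f\to0$ pointwise.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{A2}
Suppose that for every bounded interval $I$ there is a constant $C$ such that
\begin{equation}\label{muck}
\int_J\rho(x,t)\,dt\int_J\frac{dt}{\rho(x,t)}\le C|J|^2
\end{equation}
for $m$-a.e.\ $x\in I$ and all intervals $J\subset[0,T]$. Then $X$ is unique in law, and $U(x,s)=\E g(X_T)$ is the only element of $\cU$. In particular, this holds for every measurable $\rho$ that is locally bounded above and below.
\end{corollary}

\begin{remark}
Take $\rho=1$ and $\underline m=m$, and reverse time. Then $o(\Psi)$ is the growth class of \cite{EJT}, and we recover the existence and representation in \cite[Theorem 3.2]{EJT}. Uniqueness among all continuous distributional solutions in this class follows too. Indeed, the time integral of the difference of two of them is a solution with continuous time derivative, so it is admissible by the elementary maximum principle; see \cite[Lemma 4.1 and the proof of Lemma 4.3]{EJT}. By \eqref{FK} it vanishes.
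\end{remark}

\begin{remark}
Section~\ref{S:example} shows that $\cU$ can have several elements and that admissibility cannot be omitted. Nor can \eqref{int} simply be dropped: if $\rho=T-t$ for $0\le t<T$, the clock never reaches $T$. We do not treat families $m_t$ whose null sets change with time.
\end{remark}

\section{Stochastic representation of solutions}\label{S:rep}

Here we prove the inclusion $\subset$ in \eqref{FK}. It\^o's formula is not available, since the derivatives of a solution are merely integrable. Instead we discretize the solution in time and adapt the step density to it.

\begin{lemma}\label{touch}
If $f\ge0$ is a difference of convex functions, then the measure $f''$ is nonnegative on $\{f=0\}$.
\end{lemma}

\begin{proof}
We have $(\ep-\ep e^{-f/\ep})''\le e^{-f/\ep}f''$. Let $\ep\to0$.
\end{proof}

\begin{lemma}\label{choice}
Let $\xi^j,\eta^j$ be step functions on grids with mesh tending to $0$, supported in a fixed bounded subset of $\R\times[-1,T+1]$. Suppose that $\xi^j\to\xi$ and $\eta^j\to\eta$ in $L^1(M)$, where $\rho\xi+\eta=0$. Then there is an approximating sequence $r^j$ on these grids with
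\[\int_{\{\xi^j\eta^j\le0\}}\frac{(r^j\xi^j+\eta^j)^2}{r^j}\,dM\to0 .\]
\end{lemma}

\begin{proof}
Let $\bar r^j$ be the averages of $\rho$ over the grid intervals. Then $e^j=(\bar r^j\xi^j+\eta^j)^2/\bar r^j$ tends to $0$ in measure, so $F_j=\{e^j>1\}$ satisfies $M(F_j)\to0$. Off $F_j$ take $r^j=\bar r^j$. That part of the integral tends to $0$ by bounded convergence.

Put $\Lambda=1+|\xi^j|+|\eta^j|$, and note that $\int_{F_j}\Lambda\,dM\to0$. On $F_j$ let $r^j$ be the point of $[1/\Lambda,\Lambda]$ nearest to $|\eta^j/\xi^j|\in[0,\infty]$. Then $r^j$ is an approximating sequence. Where $\xi^j\eta^j\le0$ there are three cases. If the ratio lies in $[1/\Lambda,\Lambda]$, then $r^j\xi^j+\eta^j=0$. If it is larger, then $r^j=\Lambda$ and $|r^j\xi^j+\eta^j|\le\Lambda$. If it is smaller, then $r^j=1/\Lambda$ and $|r^j\xi^j+\eta^j|\le1$. In each case the integrand is at most $\Lambda$.
\end{proof}

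No choice of $r^j$ helps where $\xi^j$ and $\eta^j$ are both negative. The key observation is that admissibility excludes this case for the running maximum of $U$.

\begin{lemma}\label{runmax}
Let $U$ be an admissible solution, $\xi=U_t$, $\eta=GU$, and let $Q=I\times[0,T')$ with $I$ bounded and $T'<T$. For small $h>0$ put
\begin{gather*}
V(x,t)=\max_{t\le t'\le t+h}U(x,t'),\qquad\xi^h(x,t)=\frac{V(x,t+h)-V(x,t)}h,\\
\eta^h(x,t)=\eta^+(x,t)1_{\{V(x,t)=U(x,t)\}}-\eta^-(x,t+h)1_{\{V(x,t)=U(x,t+h)\}} .
\end{gather*}
Then $V(\cdot,t)''\ge2\eta^h(\cdot,t)m$ for a.e.\ $t<T'$, and $\xi^h$ and $\eta^h$ are never both negative. Moreover, $\xi^h\to\xi$ and $\eta^h\to\eta$ in $L^1(Q,M)$ as $h\to0$.
\end{lemma}

\begin{proof}
Fix $t$ such that $GU=\eta$ holds at the times $t$ and $t+h$, and write $V=V(\cdot,t)$. We claim that $V$ is convex on each component of $O=\{V>U(\cdot,t+h)\}$. Let $\ell$ be the chord of $V$ over $[y,z]\subset O$, and suppose that $c=\max_{[y,z]}(V-\ell)>0$. Then $c$ is the maximum of $U-\ell$ over $[y,z]\times[t,t+h]$. But $U-\ell\le0$ on the sides and $U-\ell<V-\ell\le c$ on the top. This contradicts admissibility.

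Let $\psi$ be convex with $G\psi=\eta^-(\cdot,t+h)$. The function $V+\psi$ dominates the convex function $U(\cdot,t+h)+\psi$, and it is locally convex where the two differ. Hence it is convex. Together with the claim this gives
\[V''\ge-2\eta^-(\cdot,t+h)1_{\R\setminus O}\,m .\]
On $\{V=U(\cdot,t)\}$ we also have $V''\ge2\eta(\cdot,t)m$, by Lemma~\ref{touch}. Thus $V''\ge2\eta^hm$.

If $\eta^h(x,t)<0$, then $V(x,t)=U(x,t+h)\le V(x,t+h)$, so $\xi^h(x,t)\ge0$.

We have $\xi^h\to\xi$ wherever $U(x,\cdot)$ is differentiable. The bound $|\xi^h|\le h^{-1}\int_t^{t+2h}|\xi|\,dt'$ gives uniform integrability, and hence convergence in $L^1$. At a.e.\ point where $\eta>0$ we have $U_t<0$, so $V=U$ there for small $h$. Thus the first term of $\eta^h$ tends to $\eta^+$ in $L^1$. In the same way, the translate by $h$ of the subtracted term tends to $\eta^-$, and therefore so does the term itself.
\end{proof}

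\begin{lemma}\label{rep}
If $U\in\cU$ and $(x,s)\in\R\times[0,T]$, then $U(x,s)=\E g(X_T)$ for some $X\in\cX(x,s)$.
\end{lemma}

\begin{proof}
For $s=T$ this follows from (ii). Otherwise let $x\in I$ and $s<T'<T$. Set $\xi,\eta,\xi^h,\eta^h$ equal to zero outside $Q$.

Sample $\xi^h$ and $\eta^h$ at the points of a grid with mesh $h$ and uniformly distributed origin. The expected $L^1$-distance from the step function $\eta^h(\cdot,t_k)$ to $\eta$ is at most
\[\|\eta^h-\eta\|_1+\frac1h\int_0^h\|\eta(\cdot,\cdot+t)-\eta\|_1\,dt,\]
which tends to $0$. The same holds for $\xi^h$. We can therefore fix grids with mesh tending to $0$ such that the sampled functions converge in $L^1$ and $V''\ge2\eta^hm$ at all grid points in $[0,T')$.

Take $r^j$ from Lemma~\ref{choice}, and let $e^j$ be the negative part of the step function $r^j\xi^h+\eta^h$. By Lemma~\ref{runmax}, $e^j=0$ where $\xi^h\eta^h>0$. Hence $\int(e^j)^2/r^j\,dM\to0$. Stop the step clock at the first time $\tau$ when $B\notin I$ or $Z\ge T'$. By \eqref{dynkin} and \eqref{kry},
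\[\E V(B_\tau,Z_\tau)\ge V(x,Z_0)-\Bigl(|I|\int(e^j)^2/r^j\,dM\Bigr)^{1/2}.\]
Since $V\to U$ locally uniformly, Lemma~\ref{tight} yields a clock with
\begin{equation}\label{mean}
\E U(B_\tau,Z_\tau)\ge U(x,s),\qquad\tau=H_I\wedge A_{T'}.
\end{equation}

Now let $I\uparrow\R$ and $T'\uparrow T$, and apply Lemma~\ref{tight} to these clocks. The variables in \eqref{mean} are uniformly integrable, by Lemma~\ref{moment} and because $U=o(\Psi)$. We obtain $X\in\cX(x,s)$ with $\E g(X_T)=\E\og(X_T)\ge U(x,s)$. The same argument for $-U$ gives a process with the opposite inequality. Choosing between the two by an initial toss of a suitable coin gives equality.
\end{proof}

\begin{remark}
Admissibility is exactly what \eqref{mean} requires. If \eqref{mean} can be achieved for $U$ and for $-U$ on every rectangle, then $U$ is admissible, because $\E B_\tau=x$.
\end{remark}

\section{Existence of solutions}\label{S:ex}

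Let $\cG$ be the space of Lipschitz functions with compact support. Let $g\in\cG$, and let $r$ be a step density whose grid contains $t_n=T$. For $k\le n$ put $u_k(x)=\E\og(B_\tau)$, where $\tau$ is the time at which the step clock from $(x,t_k)$ reaches $T$. Then $|u_k|\le\sup|g|$, and the resolvent equation reads
\begin{equation}\label{euler}
Gu_k+r_k\dot u_k=0,\qquad u_n=\og .
\end{equation}
Let $u=u[g]$ be the linear interpolation in $t$, defined from the last grid point $t_*\le0$ onwards. We call it the \emph{Euler solution}. Put
\[\cE_{J,T'}(u)=\sup_{t\le T'}\int_Ju_x^2\,dx+\int_{J\times[t_*,T']}ru_t^2\,dM .\]

\begin{lemma}\label{energy}
For each bounded interval $J$ there is an interval $[a,b]\supset J$, depending only on $J$ and $m$, such that for small $h$
\begin{equation}\label{est}
\begin{aligned}
\cE_{J,T}(u)&\le C\bigl(K^2+\Lip(g)^2\bigr),\\
\cE_{J,T'}(u)&\le C\bigl(K^2+h\Lip(g)^2\bigr)\qquad(T'<T),
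\end{aligned}
\end{equation}
where $K=\max_{[a,b]\times[t_*,T]}|u|$. The constant depends only on $m,J,T,T'$ and an upper bound for $\int_{[a,b]\times[t_*,T]}(r+1/r)\,dM$.
\end{lemma}

\begin{proof}
As in \cite[Section 8]{EJT}, we use a cutoff adapted to $m$. Let $\chi$ have compact support, with $0\le\chi\le1$, $\chi=1$ near $J$ and $|d\chi|\le Cm$. For instance, take the difference of the distribution functions of two normalized restrictions of $m$, one on each side of $J$. Choose $a,b\in S$ such that $\chi$ is supported in $[a+1,b-1]$.

On $[a,b]$ write $u=\ell+w+v$. Here $\ell$ is the chord of $\og$, and $w$ solves the equation in \eqref{euler} with zero boundary values and $w_n=\og-\ell$. Then $v$ solves the same equation, $v_n=0$, and $|v|,|w|\le2K$.

\emph{The function $w$.} Put $e_k=\int_a^b(w_k')^2\,dx$ and $\mu_k=\int_{[a,b]}r_k\,dm$. Integration by parts gives
\begin{equation}\label{ew}
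e_{k+1}-e_k\ge4h\int r_k\dot w_k^2\,dm,\qquad e_k=2\int r_kw_k\dot w_k\,dm .
\end{equation}
Since $e_n\le C\Lip(g)^2$, the first bound holds for $w$. By the Cauchy--Schwarz inequality, \eqref{ew} also gives $e_{k+1}\ge e_k+he_k^2/(4K^2\mu_k)$. At least $c/h$ of the indices with $T'+h<t_k<T$ have $\mu_k\le C$. For these, with $\kappa=ch/K^2$, either $e_k=0$ or
\[\frac1{e_k}-\frac1{e_{k+1}}\ge\frac{\kappa}{1+\kappa e_n}.\]
Summing, we get $e_k\le C(K^2+he_n)$ when $t_k\le T'+h$. Together with \eqref{ew} this is the second bound for $w$.

\emph{The slope of $v$.} We double the space variable, following Kruzhkov \cite{Kz}. Fix $z\in[a+1,b-1]$. For $a\le x\le y\le b$ put
\[\phi(x,y)=(x-z)(y-z)+(b-a)(y-x)\ge\max\{(x-z)^2,(y-z)^2\}\]
and $F_k(x,y)=v_k(y)-v_k(x)-4K\phi(x,y)$. Suppose that $F$ has a positive maximum, and take a maximum point with $k$ as large as possible. Then $k<n$ and $a<x<y<b$. Since $F_k$ is affine in each variable across the gaps of $S$, we may assume that $x,y\in S$.

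If $\dot v_k(y)<0$, then $v_k$ is convex and not affine in every small neighborhood of $y$. This is impossible at a maximum, because $\phi$ is affine in $y$. So $\dot v_k(y)\ge0$, and likewise $\dot v_k(x)\le0$. Then $F_{k+1}(x,y)\ge F_k(x,y)$, a contradiction. Thus $F\le0$, and the same holds with $-v$ in place of $v$. Taking $x=z$ or $y=z$ gives $|v_k'(z\pm)|\le CK$.

\emph{The energy of $v$.} Let $\bar\chi(x)=\max\{\chi(x-),\chi(x+)\}$. By the product rule and the slope bound, the measure $d(\chi^2v_k')-\bar\chi^2v_k''$ is dominated in absolute value by $CK\bar\chi\,m$. Hence
\begin{align*}
\frac1{2h}\int\chi^2\bigl((v_{k+1}')^2-(v_k')^2\bigr)dx&\ge-\int\dot v_k\,d(\chi^2v_k')\\
&\ge2\int\bar\chi^2r_k\dot v_k^2\,dm-CK\int\bar\chi|\dot v_k|\,dm\\
&\ge\int_Jr_k\dot v_k^2\,dm-CK^2\int_{[a,b]}\frac{dm}{r_k}.
\end{align*}
Multiply by $h$, sum over $k$ and use $v_n=0$. This gives $\cE_{J,T}(v)\le CK^2$.
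\end{proof}

\begin{lemma}\label{compact}
Let $g\in\cG$, and let $u^j$ be the Euler solutions for an approximating sequence. Then a subsequence converges locally uniformly to an admissible solution $U$. It has terminal value $\og$, satisfies $|U|\le\sup|g|$, and obeys \eqref{est} with $r=\rho$ and $h=0$.

The same holds if the $u^j$ are admissible solutions with these properties for densities $r^j$ such that $(r^j)^{\pm1}\to\rho^{\pm1}$ in $L^1_\loc(M)$.
\end{lemma}

\begin{proof}
By \eqref{est}, the $u^j$ are locally uniformly H\"older continuous in $x$, and
\[\int_J|u^j(y,t')-u^j(y,t)|\,m(dy)\le C\Bigl(\int_{J\times[t,t']}\frac{dM}{r^j}\Bigr)^{1/2}.\]
Averaging over a small neighborhood of $x$ shows that the functions $u^j(x,\cdot)$ are equicontinuous for each $x\in S$. As $u^j$ is affine on the gaps, the $u^j$ are equicontinuous on compact sets.

Along a subsequence, $u^j\to U$ locally uniformly and $\sqrt{r^j}\,u^j_t\to\psi$ weakly in $L^2_\loc(M)$. Since $(r^j)^{\pm1/2}\to\rho^{\pm1/2}$ in $L^2_\loc(M)$, we get $u^j_t\to\psi/\sqrt\rho$ and $r^ju_t^j\to\sqrt\rho\,\psi$ weakly in $L^1_\loc(M)$. So $U$ is a solution with $U_t=\psi/\sqrt\rho$, and \eqref{est} passes to the limit.

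For an Euler solution, $u(B,Z)-cB$ is a local martingale for the step clock. Thus $u-cx$ obeys the maximum and minimum principles on rectangles whose top and bottom lie on the grid. These principles survive locally uniform limits, so $U$ is admissible.
\end{proof}

The next lemma leads from a process to a solution. We regularize its forward equation, as is done in proofs of the superposition principle \cite{Fi}.

\begin{lemma}\label{forward}
Let $X\in\cX(x,s)$ with $s<T$, and take any grids containing $s$ and $T$ with mesh tending to $0$. There is an approximating sequence on these grids such that $u^j[g](x,s)\to\E g(X_T)$ for all $g\in\cG$.
\end{lemma}

\begin{proof}
Fix $I\ni x$. Let $q$ be the density in Lemma~\ref{krylov} for $\tau=H_I$, let $p=\rho q$, and let $\pi_t$ be the law of $B_{H\wedge A_t}$. By (iii),
\[\int f\,d\pi_t=f(x)+\int_{I\times(-\infty,t]}q\,Gf\,dM .\]
The substitution $t=Z_\theta$ shows that $\pi_t=p(\cdot,t)m+\beta_t$ for a.e.\ $t>s$, where $\beta_t=\PP(B_H\in\cdot\,,\,Z_H\le t)$.

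Let $t_0=s$ and $t_n=T$. Let $\bar\pi_k,p_k,\bar\beta_k$ be the averages of $\pi,p,\beta$ over $[t_k,t_{k+1})$, so that $\bar\pi_{-1}=\delta_x$. Put $q_k=h^{-2}\int(h-|t-t_k|)^+q(\cdot,t)\,dt$. Then
\[\int f\,d(\bar\pi_k-\bar\pi_{k-1})=h\int q_k\,Gf\,dm .\]
Let $p^h,q^h$ be the corresponding step functions on $I\times[s,T)$. They converge in $L^1$ to $p$ and $q$. Taking $f=u_k$ and summing, we obtain
\begin{equation}\label{dual}
\int u_n\,d\bar\pi_{n-1}-u_0(x)=\int u_t\,(p^h-rq^h)\,dM+\sum_{k=0}^{n-1}\int(u_{k+1}-u_k)\,d\bar\beta_k .
\end{equation}

Choose $r=r^j$ by Lemma~\ref{choice}, with $\xi^j=q^h$ and $\eta^j=-p^h$. By the Cauchy--Schwarz inequality and \eqref{est}, the first term on the right of \eqref{dual} tends to $0$. Since $\bar\beta_k$ increases with $k$, summation by parts bounds the second term by $2\sup|g|\,\PP(H\le A_T)$. By (ii), $\bar\pi_{n-1}\to\pi_T$ weakly. Thus
\[\limsup_j|u^j[g](x,s)-\E g(X_T)|\le4\sup|g|\,\PP(H_I\le A_T).\]
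The right side tends to $0$ as $I\uparrow\R$. Letting $I$ grow slowly with $j$, we obtain one approximating sequence that works for a countable uniformly dense subset of $\cG$, and hence for all of $\cG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\|f\|=\sup|f|/\Psi$. Every continuous $g=o(\Psi)$ is a limit in this norm of functions $g_i\in\cG$.

Let $X\in\cX(x,s)$ with $s<T$, and take the sequence from Lemma~\ref{forward}. By Lemma~\ref{compact} and a diagonal argument, a subsequence of $u^j[f]$ converges for every $f\in\cG$ to an admissible solution $U[f]$. The map $f\mapsto U[f]$ is linear, and $\|U[f]\|\le C\|f\|$ by Lemmas~\ref{rep} and~\ref{moment}. So $U[g_i]$ converges in norm to a continuous function $U=o(\Psi)$, with $U(\cdot,T)=\og$ and $U(x,s)=\E g(X_T)$.

The second estimate in \eqref{est} bounds $\cE_{J,T'}(U[g_i])$ uniformly in $i$ for $T'<T$. The weak convergence argument of Lemma~\ref{compact} therefore shows that $U\in\cU$. With Lemma~\ref{rep} this proves \eqref{FK} for $s<T$. For $s=T$ both sides equal $\{\og(x)\}$.

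Next define $\overline U[g]$ as the supremum of $\E g(X_T)$, and first let $g\in\cG$. Then $\overline U[g]$ is the supremum of the solutions just constructed. These are locally equicontinuous, so $\overline U[g]$ is continuous.

Let $u^1,u^2$ be the Euler solutions for step densities $r^1,r^2$ on the same grid, and let $f_k=\max(u^1_k,u^2_k)$. Put $r_k=r_k^1$ on $\{u^1_k\ge u_k^2\}$ and $r_k=r^2_k$ elsewhere. By Lemma~\ref{touch}, $f_k''\ge-2r_k\dot f_k\,m$. By \eqref{dynkin}, the Euler solution for $r$ dominates both $u^1$ and $u^2$. This operation turns two approximating sequences into an approximating sequence.

Use the grids with mesh $2^{-j}T$ that contain $0$. List a dense set of points $(x_i,s_i)$ with $s_i/T<1$ dyadic, each infinitely often. Choose $X^i\in\cX(x_i,s_i)$ with $\E g(X^i_T)\ge\overline U[g](x_i,s_i)-1/i$. Lemma~\ref{forward}, the operation above and Lemma~\ref{compact} give, for each $N$, an element of $\cU$ that obeys \eqref{est} and is at least $\E g(X^i_T)$ at $(x_i,s_i)$ for all $i\le N$. By Lemma~\ref{compact} these have a limit point in $\cU$ as $N\to\infty$. It is at least $\overline U[g]$ on a dense set, and at most $\overline U[g]$ everywhere by Lemma~\ref{rep}. So $\overline U[g]$ belongs to $\cU$ and obeys \eqref{est}.

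For general $g$ we have $\|\overline U[g]-\overline U[g_i]\|\le C\|g-g_i\|$, and we pass to the limit as before. The supremum is attained by Lemma~\ref{rep}. Finally, $\underline U[g]=-\overline U[-g]$.
\end{proof}

\section{Uniqueness of solutions}\label{S:un}

\begin{proof}[Proof of Theorem~\ref{unique}]
Let $I=(a,b)$ and $X\in\cX(x,s)$. By (ii) we have $\zeta=Z_H$ on $\{Z_H\le T\}$, and $X_{t\wedge\zeta}=B_{H\wedge A_t}$.

The function $w_k$ in \eqref{scheme} is the expectation of $w_{k+1}$ at a stopping time of $B$ bounded by $H$. If $w_{k+1}$ is convex, then $\dot w_k\le0$ by Jensen's inequality, so $w_k$ is convex too. Thus $\dot w\le0$. As in \eqref{ew}, $\int r^\pm\dot w^2\,dM$ is bounded in $n$. Since $\dot w=0$ at $a$ and $b$, identity \eqref{dual} with horizon $T'$ becomes
\begin{equation}\label{dual2}
\E f(X_{T'\wedge\zeta})-W_n^\pm f(x)=\int|\dot w|\,(r^\pm q^h-p^h)\,dM+o(1).
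\end{equation}

The functions $(r^\pm q^h-p^h)^2/r^\pm$ tend to $0$ in measure. By the Cauchy--Schwarz inequality,
\begin{equation}\label{jensen}
r_k^+q_k^2\le\frac1{h^2}\int(h-|t-t_k|)^+\rho q^2\,dt,\qquad\frac{p_k^2}{r_k^-}\le\frac1h\int_{t_k}^{t_{k+1}}\rho q^2\,dt .
\end{equation}
The right sides are uniformly integrable, because $\rho q^2\in L^1(M)$. Hence
\[\int\frac{((r^+q^h-p^h)^+)^2}{r^+}\,dM\to0,\qquad\int\frac{((p^h-r^-q^h)^+)^2}{r^-}\,dM\to0 .\]
Now \eqref{dual2} gives
\[\limsup_nW_n^-f(x)\le\E f(X_{T'\wedge\zeta})\le\liminf_nW_n^+f(x).\]
Both $r^+$ and $r^-$ are approximating sequences. By Lemma~\ref{tight}, every subsequence has a further subsequence along which $W_n^\pm f(x)\to\E f(X^\pm_{T'\wedge\zeta})$ for some $X^\pm\in\cX(x,s)$ independent of $a$, $b$ and $f$. This proves \eqref{order} and the convergence of the full sequences.

It follows that (b) implies (c). Assume (c). The three laws in \eqref{order} are then in convex order and have the same second moment, so they coincide. Letting $(a,b)\uparrow\R$ shows that the law of $X_{T'}$ is unique, and (a) follows from \eqref{FK}.

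Finally assume (a). By \eqref{FK}, the one-dimensional distributions are unique for every starting point. We conclude by the usual conditioning argument \cite[Section 6.2]{SV}. Given the past at time $A_t$, the shifted pair $(B,Z)$ is a.s.\ a clock from $(X_t,t)$. So for $t<T'$ and $g\in\cG$ the conditional expectation of $g(X_{T'})$ is $U(X_t,t)$, where $U$ is the unique solution for the horizon $T'$. This determines all finite-dimensional distributions, which proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{A2}]
Let $J=[t_{k-1},t_{k+1}]\cap[s,T']$. Then $q_k\le h^{-1}\int_Jq\,dt$, so \eqref{muck} gives
\[r_k^-q_k^2\le\frac1{h^3}\int_J\rho\,dt\int_J\frac{dt}\rho\int_J\rho q^2\,dt\le\frac{4C}h\int_J\rho q^2\,dt .\]
Together with \eqref{jensen} this shows that $\int(r^-q^h-p^h)^2/r^-\,dM\to0$. By \eqref{dual2}, $\E f(X_{T'\wedge\zeta})=\lim_nW_n^-f(x)$ for every $X\in\cX(x,s)$. Taking $X=X^+$ gives (c).
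\end{proof}

\section{An example of non-uniqueness}\label{S:example}

\begin{theorem}\label{counter}
Suppose that $m$ is not purely atomic. Then there are $g\in\cG$ and a density $\rho$, equal to $1$ outside a bounded set and with $\rho^{\pm1}\in L^p_\loc(M)$ for all $p<\infty$, such that $\cU$ contains two different bounded solutions.
\end{theorem}

By \eqref{FK}, the process is then not unique in law. The difference of the two solutions is a nonzero bounded solution with terminal value $0$, so it has no stochastic representation.

The proof uses repeated lamination, a method familiar from elliptic equations; see for example \cite{AFS}. That different approximations of a degenerate weight can have different limits was shown in the elliptic case by Zhikov \cite{Zh}.

Fix a bounded Borel set $N$ that contains no atoms and has $m(N)>0$. Fix $x_0\in N$ in the support of $m|_N$, and let $g(x)=(1-|x-x_0|)^+$. A \emph{block} is the product of a Borel subset of $N$ and a subinterval of $[0,T]$. Call $\rho$ \emph{simple} if it is constant on each of finitely many disjoint blocks and equals $1$ elsewhere. For simple $\rho$, Corollary~\ref{A2} gives a unique $U^\rho\in\cU$, and it obeys \eqref{est}.

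\begin{lemma}\label{lam}
Let $E$ be a finite union of blocks. For each of the relations
\[\text{\rm(A)}\quad 2c=c'+c'',\qquad\qquad\text{\rm(B)}\quad 2/c=1/c'+1/c'',\]
there are finite unions of blocks $E^j\subset E$ with $M(E^j)=M(E)/2$ and the following property. Suppose that $\rho$ is simple and equals $c$ on $E$, and that $c',c''>0$ satisfy the relation. Let $\rho^j$ equal $c'$ on $E^j$, $c''$ on $E\setminus E^j$, and $\rho$ elsewhere. Then $U^{\rho^j}\to U^\rho$ locally uniformly.
\end{lemma}

\begin{proof}
Write $E=\bigcup_iN_i\times J_i$ with disjoint intervals $J_i$. For (A), replace $N_i$ by a subset that carries half of its mass in each dyadic interval of length $2^{-j}$. For (B), cut $J_i$ into $2j$ equal intervals and keep every second one.

The $\rho^j$ are uniformly bounded above and below. As in Lemma~\ref{compact}, every subsequence of $U^j=U^{\rho^j}$ has a further subsequence that converges locally uniformly to some $U$, with $U^j_t\to U_t$ and $GU^j\to GU$ weakly in $L^2_\loc(M)$. The limit obeys the maximum and minimum principles, so it suffices to show that $\rho U_t+GU=0$.

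In case (A), $\rho^j\to\rho$ weak$^*$ in $L^\infty(M)$, and all these densities are independent of $t$ on each interval of a fixed partition. On such an interval $\rho^jU^j_tM=(\rho^jU^jM)_t$, which tends to $\rho U_tM$ in distributions.

In case (B), $1/\rho^j=1/\rho+\sum_i1_{N_i}(x)\omega_i^j(t)$, where $\omega^j_i\to0$ weak$^*$. We have $2\omega_i^j(GU^j)M=(\omega_i^jU^j)_{xx}\to0$ in distributions. So $\omega^j_iGU^j\to0$ weakly in $L^2_\loc(M)$, and therefore $GU^j/\rho^j\to GU/\rho$ weakly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $\ep_k=k^{-2}$, and consider the recursion
\[2c_k=c_k'+\ep_k,\qquad2/c_k'=1/c_{k+1}+\ep_k .\]
For large $k$ and $c_k\in[1/2,3]$ it gives $c_{k+1}=c_k+O(\ep_k)$. So for a large $k_0$, the two orbits $c^i_k$ with $c^i_{k_0}=i$, $i=1,2$, stay in $[1/2,3]$.

Let $E_{k_0}=N\times[0,T]$, and let $\rho^i_{k_0}$ equal $i$ on $E_{k_0}$ and $1$ elsewhere. The two corresponding solutions differ. Otherwise, subtracting the equations would give $U_t=0$ a.e.\ on $E_{k_0}$, and thus $U(x_0,t)=1$ for all $t$. The time-homogeneous process with speed measure $m$ would then stay at $x_0$ during $[0,T]$, which is impossible since $m(\{x_0\})=0$. Fix a point $P$ at which the two solutions differ by $3\delta>0$.

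Suppose that $E_k$ and simple densities $\rho_k^1,\rho_k^2$ have been constructed, which agree off $E_k$ and satisfy $\rho^i_k=c^i_k$ on $E_k$. Apply (A) to $E_k$ with $c'=(c^i_k)'$ and $c''=\ep_k$. Then apply (B) to the half that carries $(c_k^i)'$, with $c'=c^i_{k+1}$ and $c''=1/\ep_k$. We use the same sets for both values of $i$, and we take them so fine that the values of the solutions at $P$ change by at most $2^{-k}\delta$. This defines $\rho^i_{k+1}$ and $E_{k+1}\subset E_k$, with $M(E_{k+1})=M(E_k)/4$.

As $k\to\infty$, both sequences $\rho^i_k$ converge a.e.\ to the same density $\rho$, which we set equal to $1$ on the null set $\bigcap_kE_k$. The densities and their reciprocals are dominated by $3+\sum_kk^21_{E_k}$, which lies in $L^p_\loc(M)$ for every $p<\infty$. By Lemma~\ref{compact}, subsequences of $U^{\rho_k^1}$ and $U^{\rho_k^2}$ converge to bounded admissible solutions for $\rho$ with terminal value $\og$. Their values at $P$ differ by at least $\delta$.
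\end{proof}

\end{document}
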